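\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Deciding All Polynomial Inequalities for\\[5pt]
Partition Functions and $\eta$-Quotients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
We prove that every nonzero real polynomial in $n$ and in values $q(un+v)$ of the distinct partition function has a constant nonzero sign for large $n$. For the partition function $p(n)$ the sign is eventually nonzero and periodic. We also determine all algebraic relations among the coefficients of weakly holomorphic modular forms of integral weight at most zero: on suitable residue classes they are generated by linear relations. As a result, a single algorithm decides every polynomial inequality among consecutive coefficients of every $\eta$-quotient of weight at most zero, and finds the exact set on which it holds. The Tur\'an inequalities of all orders and the inequalities attached to invariants of binary forms are special cases.

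\vskip 6mm

\section{Introduction}

This paper treats arbitrary polynomial inequalities in one variable for partition functions. The model examples are the Tur\'an inequalities. A real sequence $a(n)$ is log-concave at $n$ if $a(n)^2\ge a(n-1)a(n+1)$. It satisfies the order $d$ Tur\'an inequality at $n+1$ if the Jensen polynomial
\[
J_a^{d,n}(X)=\sum_{i=0}^d\binom di a(n+i)X^i
\]
has only real zeros. These conditions are expressed by polynomial inequalities in consecutive terms. So are the Laguerre inequalities, iterated log-concavity and the positivity of Toeplitz determinants.

Let $p(n)$ be the number of partitions of $n$, and $q(n)$ the number of partitions of $n$ into distinct parts. The log-concavity of $p(n)$ for $n\ge26$ is due to Nicolas \cite{Nicolas} and to DeSalvo and Pak \cite{DP}. Chen, Jia and Wang \cite{CJW} settled order three. Griffin, Ono, Rolen and Zagier \cite{GORZ} obtained every order for large $n$, by showing that the rescaled Jensen polynomials tend to Hermite polynomials. Craig and Pun \cite{CP} did the same for $q(n)$, and Dong and Ji \cite{DJ} proved that $q(n)$ is log-concave for $n\ge33$ and satisfies the order three inequality for $n\ge121$.

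Chen \cite{Chen} proposed a general study of the inequalities that come from invariants of binary forms. For the quartic form, see Jia and Wang \cite{JW} and Banerjee \cite{Ban}. Dong and Ji stated three conjectures of this kind for $q(n)$, and Mukherjee, Zhang and Zhong \cite{MZZ} proved the first two. Closest to our work are the general methods of Banerjee, Bringmann and Kane \cite{BBK}, for sequences with exact formulas, and of Banerjee, Bringmann and Rolen \cite{BBR}, for homogeneous expressions satisfying a nonvanishing condition. Periodic signs of the coefficients of particular $\eta$-quotients were established by Bringmann, Han, Heim and Kane \cite{BHHK}.

The usual way to prove such an inequality is to expand the given expression in powers of $n^{-1/2}$ until a nonzero term appears. Nothing in the method guarantees that one does. If none does, the sign depends on exponentially smaller terms, and these contain Kloosterman sums that may oscillate or vanish. We determine what happens for every polynomial.

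Call a function $w$ \emph{regular} on a residue class if, as $n\to\infty$ in that class, it has an asymptotic expansion
\begin{equation}\label{regular}
w(n)\sim e^{\lambda\sqrt n}\sum_{j\ge j_0}c_jn^{-j/4},\qquad \lambda\in\R,\quad j_0\in\Z,\quad c_{j_0}\ne0 .
\end{equation}
We call $\lambda$ its \emph{rate} and $e^{\lambda\sqrt n}n^{-j_0/4}$ its \emph{order}. A real regular function has a constant nonzero sign for large $n$. Throughout, $(u_1,v_1),\dots,(u_r,v_r)$ are distinct pairs of integers with $u_i\ge1$.

\begin{thm}\label{thm-q}
For every nonzero $P\in\C[X_0,\dots,X_r]$, the function
\[
P\bigl(n,q(u_1n+v_1),\dots,q(u_rn+v_r)\bigr)
\]
is regular on $\Z$.
\end{thm}

\begin{thm}\label{thm-p}
For every $D$ there is an $M\ge1$ such that, for every nonzero $P\in\C[X_0,\dots,X_r]$ of degree at most $D$, the function
\[
P\bigl(n,p(u_1n+v_1),\dots,p(u_rn+v_r)\bigr)
\]
is regular on each residue class modulo $M$. If $u_1=\dots=u_r$, one may take $M=1$.
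\end{thm}

In particular, no algebraic recurrence for $p(n)$ or $q(n)$ holds for infinitely many $n$. The modulus in Theorem \ref{thm-p} is needed: Section 5 exhibits a polynomial in $n$, $p(n)$ and $p(25n-1)$ whose sign alternates.

For the general result, write $e(z)=e^{2\pi iz}$ and let $\eta$ be the Dedekind eta function. A sequence $a:\Z\to\Q$ is \emph{modular} of \emph{weight} $k\in\frac12\Z$ and \emph{offset} $\beta\in\Q$ if
\begin{equation}\label{modular}
f(z)=\sum_{n\gg-\infty}a(n)\,e((n+\beta)z)
\end{equation}
converges on the upper half-plane and $g=f\eta^{-2k}$ is a modular function for some $\Gamma(N)$, with poles allowed at the cusps. The coefficients of an $\eta$-quotient $\prod_m\eta(mz)^{\delta_m}$ form a modular sequence of weight $\frac12\sum\delta_m$. If $a$ is modular, then so is $a(un+v)$, with the same weight and with offset $(v+\beta)/u$. Examples of weight at most zero include $p(n)$, $q(n)$, the numbers of regular partitions, overpartitions, colored partitions and broken diamond partitions, and the coefficients of $j(z)$.

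\begin{thm}\label{thm-main}
Let $a_1,\dots,a_r$ be modular sequences of weights at most zero, with offsets $\beta_1,\dots,\beta_r$. Assume that those of non-integral weight have distinct offsets. Then there is an $M\ge1$ such that for each residue class $R$ modulo $M$ there is a set $J\subseteq\{1,\dots,r\}$ with the following properties.
\begin{itemize}
\item[(i)] On $R\setminus\{-\beta_i\}$, the sequence $a_i$ is a rational linear combination, possibly empty, of those $a_j$ with $j\in J$ that have the same weight and offset as $a_i$.
\item[(ii)] For every nonzero complex polynomial $P$, the function $P(n,(a_j(n))_{j\in J})$ is regular on $R$.
\end{itemize}
\end{thm}

Thus every algebraic relation that holds infinitely often on $R$ follows from linear identities between modular forms. The assumption on offsets is automatic for the shifts of one sequence, and we obtain the following statement.

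\begin{cor}\label{cor-one}
Let $a$ be a modular sequence of weight at most zero. There is an $M$, depending only on $a$, such that for every $d$ and every real polynomial $P$ the sign of $P(n,a(n),\dots,a(n+d))$ is eventually periodic with period $M$.
\end{cor}

By the Tarski--Seidenberg theorem, the same holds for every semialgebraic property of $(n,a(n),\dots,a(n+d))$, such as the number of real zeros of $J_a^{d,n}$. The next two theorems concern the point from which the sign is stable.

\begin{thm}\label{thm-unif}
Let $a_1,\dots,a_r$ be as in Theorem \ref{thm-main}, or let $a_i(n)=p(u_in+v_i)$. For every $D$ there are $M$ and $C$ with the following property. Let $R$ be a class modulo $M$, let $P$ be a real polynomial of degree at most $D$, and put $F(n)=P(n,a_1(n),\dots,a_r(n))$. Unless $F(n)=0$ for all $n\in R$ with $n\ge C$,
\begin{itemize}
\item[(i)] $F$ has at most $C$ zeros and $C$ sign changes on the positive elements of $R$;
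\item[(ii)] if the coefficients of $P$ are integers bounded by $H\ge2$, then $F(n)$ has a constant nonzero sign for $n\in R$ with $n\ge H^C$.
\end{itemize}
\end{thm}

A power of $H$ is necessary in (ii), since $H(q(n+1)-q(n))-q(n)$ changes sign at $n\sim\pi^2H^2/12$.

\begin{thm}\label{thm-alg}
In Theorem \ref{thm-unif}, suppose that each $a_i(n)$ has the form $a(un+v)$, where $a$ is the coefficient sequence of a given $\eta$-quotient. There is an algorithm which, from these data and a polynomial $P$ with rational coefficients, computes the sets $\{n\ge0:F(n)>0\}$ and $\{n\ge0:F(n)=0\}$. Each is returned as the union of a finite set and finitely many arithmetic progressions.
\end{thm}

Finally we return to Chen's problem, which also concerns the smallest parts function $\mathrm{spt}(n)$.

\begin{cor}\label{cor-inv}
Let $a$ be $p$, $q$ or $\mathrm{spt}$, and let $I$ be any nonzero real invariant of the binary form of degree $d$. Then $I(a(n),\dots,a(n+d))$ has a constant nonzero sign for large $n$.
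\end{cor}

The limit theorem of \cite{GORZ} gives this when $I$ does not vanish at the Hermite polynomial. That excludes, for example, every invariant of odd weight, since the Hermite polynomials are even or odd.

Section 2 establishes the algebraic independence of the Bessel functions that occur in Rademacher series. Section 3 shows that their coefficients can all vanish only because of a linear identity on a residue class. These two facts are combined in Section 4 to prove Theorems \ref{thm-q} and \ref{thm-main} and both corollaries. Theorem \ref{thm-p} needs infinitely many terms of the Rademacher series and is proved in Section 5. Section 6 contains the proofs of Theorems \ref{thm-unif} and \ref{thm-alg}, and Section 7 discusses the limits of the results.

\section{Algebraic independence for $I_\nu(s)$}

Let $I_\nu$ be the modified Bessel function of the first kind. For $\lambda>0$ put
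\[
\Phi_\nu(\lambda,t)=t^{-\nu/2}I_\nu(\lambda\sqrt t).
\]
We use the standard formulas \cite{Olver}
\begin{equation}\label{recur}
\partial_t\Phi_0=\frac\lambda2\Phi_1,\qquad \Phi_{\nu-1}-t\,\Phi_{\nu+1}=\frac{2\nu}{\lambda}\Phi_\nu,
\end{equation}
\begin{equation}\label{bessel}
I_\nu(s)\sim\frac{e^s}{\sqrt{2\pi s}}\sum_{j\ge0}\frac{(1-4\nu^2)(9-4\nu^2)\cdots((2j-1)^2-4\nu^2)}{j!\,(8s)^j}.
\end{equation}
By \eqref{bessel}, $\Phi_\nu(\lambda,n+\beta)$ is regular of rate $\lambda$ when $2\nu\in\Z$. We write $\widehat w$ for the expansion \eqref{regular} of $w$. It lies in the differential ring
\[
\mathcal A=\bigoplus_{\lambda\in\R}\C((n^{-1/4}))\,e^{\lambda\sqrt n}.
\]
The fraction field of $\mathcal A$ has constant field $\C$, because the logarithmic derivative of a nonzero element of $\C((n^{-1/4}))$ is $O(1/n)$.

If $\nu\ge0$ is an integer, then \eqref{recur} shows that $\Phi_\nu$ is a $\C(t)$-linear combination of $\Phi_0$ and $\Phi_1$. If $\nu$ is half an odd integer, then \eqref{bessel} terminates, and $\widehat\Phi_\nu(\lambda,n+\beta)$ is a nonzero algebraic function times $e^{\lambda\sqrt{n+\beta}}$.

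We need two classical results.
\begin{itemize}
\item[(E)] If $\phi_1,\dots,\phi_m$ are algebraic functions whose pairwise differences are not constant, then $e^{\phi_1},\dots,e^{\phi_m}$ are linearly independent over the field of algebraic functions.
\item[(S)] (Siegel \cite{Siegel}; see Kolchin \cite{Kolchin}.) If $\xi_1^2,\dots,\xi_m^2$ are distinct and nonzero, then the $3m$ Bessel functions $J_0(\xi_ix)$, $J_0'(\xi_ix)$, $Y_0(\xi_ix)$ are algebraically independent over $\C(x)$.
\end{itemize}
For differential Galois theory we refer to \cite{vdPS}.

\begin{lem}\label{lem-indep}
Let $(\lambda_i,\beta_i)$, $1\le i\le s$, be distinct pairs in $\R_{>0}\times\Q$. Let $\rho_1,\dots,\rho_{s'}$ be positive, and let $\beta'_1,\dots,\beta'_{s'}$ be distinct rational numbers. Then the $2s+s'$ elements
\[
\widehat\Phi_0(\lambda_i,n+\beta_i),\qquad\widehat\Phi_1(\lambda_i,n+\beta_i),\qquad e^{\rho_j\sqrt{n+\beta'_j}}
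\]
of $\mathcal A$ are algebraically independent over $\C(n)$.
\end{lem}

\begin{proof}
The series $y_i=\widehat\Phi_0(\lambda_i,n+\beta_i)$ solves
\begin{equation}\label{ode}
(n+\beta_i)y''+y'=\tfrac14\lambda_i^2\,y .
\end{equation}
Let $G$ be the Galois group over $\C(n)$ of these $s$ equations taken together. Their Wronskians are rational, so $G\subseteq\SL_2^s$. For each $\beta$, let $G_\beta$ be the product of the factors with $\beta_i=\beta$. By (S), with $x=\sqrt{n+\beta}$, the group $G$ projects onto $G_\beta$.

The only finite singularity of \eqref{ode} is $-\beta_i$, and the monodromy there is a nontrivial unipotent matrix. So the monodromy around $-\beta$ is an element of $G\cap G_\beta$ that is noncentral in every factor of $G_\beta$. The subgroup $G\cap G_\beta$ is normal in $G_\beta$, because $G$ projects onto $G_\beta$. Hence it equals $G_\beta$, and $G=\SL_2^s$.

Since $G$ is connected, it remains the Galois group over the field $F$ obtained by adjoining the $\sqrt{n+\beta'_j}$ to $\C(n)$. By (E), the $s'$ exponentials are algebraically independent over $F$, so they generate an extension with group $\mathbb G_m^{s'}$. A torus and $\SL_2^s$ have no common nontrivial quotient. The Galois group of the whole system over $F$ is therefore $\SL_2^s\times\mathbb G_m^{s'}$.

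A second solution of \eqref{ode} in $\mathcal A$ is obtained by changing the sign of $\lambda_i$. Thus the fraction field of $\mathcal A$ contains a Picard--Vessiot field for the system. The stabilizer of all the $y_i$ and all the exponentials has dimension $s$. By the Galois correspondence, the $y_i$, the $y_i'$ and the exponentials generate a field of transcendence degree $(3s+s')-s$ over $F$. The lemma now follows from \eqref{recur}.
\end{proof}

\begin{lem}\label{lem-transfer}
Let $w_1,\dots,w_r$ be regular on a class $R$, and suppose that $\widehat w_1,\dots,\widehat w_r$ are algebraically independent over $\C(n)$. Then $P(w_1,\dots,w_r)$ is regular on $R$ for every nonzero $P\in\C(n)[X_1,\dots,X_r]$.
\end{lem}

\begin{proof}
Give $X_j$ the rate of $w_j$ as its weight, and let $P_0$ be the part of $P$ of greatest weight $\lambda$. Then $P_0(w)$ has the expansion $P_0(\widehat w)$, which is nonzero and has rate $\lambda$. The remaining monomials are $O(e^{\lambda'\sqrt n})$ for some $\lambda'<\lambda$.
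\end{proof}

\section{Rademacher coefficients on residue classes}

Let $a$ be modular of weight $k\le0$ and offset $\beta$, with $f$ and $g$ as in \eqref{modular}. Fix a level $N$ of $g$ such that $24\mid N$ and $N\beta\in\Z$. For $\gamma=\mat hbcd\in\SL_2(\Z)$ with $c>0$ we have
\[
\eta(\gamma z)=\varepsilon(\gamma)(-i(cz+d))^{1/2}\eta(z).
\]
Here $\varepsilon(\gamma)$ is the product of a $24$th root of unity that depends only on $\gamma$ modulo $24$ and the symbol $(\frac dc)$ for odd $c$, or $(\frac cd)$ for even $c$; see \cite[Chapter 4]{Knopp}. Define $\alpha_\gamma(m)$ by
\[
\varepsilon(\gamma)^{-2k}\eta(z)^{2k}g(\gamma^{-1}z)=\sum_{m\in\Z}\alpha_\gamma(m)\,e(-mz/N).
\]
Up to roots of unity there are finitely many such series, and
\begin{equation}\label{cusp}
f(z)=(-i(cz+d))^{-k}\sum_m\alpha_\gamma(m)\,e(-m\gamma z/N).
\end{equation}
Call $m>0$ \emph{polar} if $\alpha_\gamma(m)\ne0$ for some $\gamma$. There are finitely many polar $m$. Let $U$ be the multiplicative group generated by the primes dividing $N$. After replacing $N$ by a multiple, we may assume that every polar $m$ lies in $U$. Put $\Z_N=\prod_{\ell\mid N}\Z_\ell$, the product over primes. For $u\in\Z_N^\times$, let $\sigma_u$ be the cyclotomic automorphism that raises each root of unity with order in $U$ to the power $u$.

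\begin{lem}\label{lem-alpha}
\begin{itemize}
\item[(a)] The number $\alpha_\gamma(m)$ lies in $\Q(e(1/N))$. For fixed $c\in U$, it depends only on $m$ and on $\gamma$ modulo $N$.
\item[(b)] Let $\ell>0$ be prime to $N$, and let $\gamma=\mat h{\ell b}cd$ and $\gamma'=\mat hb{\ell c}d$. Then $\alpha_{\gamma'}(m)=\omega\,\sigma_\ell^{-1}\alpha_\gamma(m)$, where $\omega$ is a root of unity independent of $m$. If $k\in\Z$, then $\omega=\pm1$ depends only on $k$ and on $\ell$ modulo $4$.
\end{itemize}
\end{lem}

\begin{proof}
The function $g$ has rational coefficients. By \cite[Chapter 6]{Shimura}, $g\circ\gamma$ has coefficients in $\Q(e(1/N))$, and applying $\sigma_\ell$ to them replaces $\gamma$ by $E^{-1}\gamma E$ modulo $N$, where $E=\mat100\ell$. For fixed $c\in U$, the quadratic symbol in $\varepsilon(\gamma)$ depends only on $d$ modulo $N$. This proves (a). It also proves the first claim of (b), because $E^{-1}\gamma'E=\gamma$.

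If $k\in\Z$, then $\chi=(-i)^k\varepsilon^{2k}$ is a character of $\SL_2(\Z/12\Z)$. Such a character is determined by its value at $T=\mat1101$, and $E^{-1}TE=T^\ell$. Hence $\chi(\gamma)=\sigma_\ell\chi(\gamma')$, and $\omega$ comes only from the action of $\sigma_\ell$ on $i^k$.
\end{proof}

By \eqref{cusp}, for each $x\in\Q$ we have, as $y\to0^+$,
\begin{equation}\label{kappa}
f(x+iy)=y^{-k}\Bigl(\sum_{\mu>0}\kappa(x,\mu)\,e^{2\pi\mu/y}+O(1)\Bigr).
\end{equation}
If $x=-d/c$, then $\kappa(x,\mu)=c^{-k}\alpha_\gamma(m)e(-mh/(Nc))$ when $m=Nc^2\mu$ is polar, and $\kappa(x,\mu)=0$ otherwise. Since $\kappa(x+1,\mu)=e(\beta)\kappa(x,\mu)$, we may define
\begin{equation}\label{B}
B_\mu(n)=\sum_{x\in\Q/\Z}\kappa(x,\mu)\,e(-(n+\beta)x).
\end{equation}
For each $\delta>0$, only finitely many pairs $(x,\mu)$ with $\mu\ge\delta$ contribute. Each $B_\mu$ is periodic, so it extends to the profinite integers $\widehat\Z$. The residue classes containing a point $\xi\in\widehat\Z$ form a basis of its neighborhoods.

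The next lemma is the classical expansion of Rademacher and Zuckerman \cite{Rad,Zuck}. We recall the argument to make clear that it covers $k=0$ and is effective.

\begin{lem}\label{lem-rad}
Put $\nu=1-k$ and $\lambda_\mu=4\pi\sqrt\mu$. For every $\delta>0$ there is a $\lambda'<\lambda_\delta$ such that
\[
a(n)=2\pi\sum_{\mu\ge\delta}\mu^{\nu/2}B_\mu(n)\,\Phi_\nu(\lambda_\mu,n+\beta)+O(e^{\lambda'\sqrt n}).
\]
\end{lem}

\begin{proof}
Integrate $f(z)e(-(n+\beta)z)$ along Rademacher's path on the Ford circles of order $Q=\lfloor\sqrt n\rfloor$. On the arc at $-d/c$, put $z=-d/c+iw/c^2$, so that $\mathrm{Re}(1/w)=1$.

Since $k\le0$, the terms of \eqref{cusp} with $m\le0$ are uniformly bounded on the disc $\mathrm{Re}(1/w)\ge1$. For these terms, replace the arc by its chord. There $|w|\ll c/Q$ and $\mathrm{Re}\,w\ll c^2/Q^2$, so their total contribution is $O(\sum_{c\le Q}c\cdot c^{-2}\cdot c/Q)=O(1)$.

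For $m>0$, complete each arc to the full circle, again with total error $O(1)$. Substitute $s=1/w$ and use
\[
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}s^{-\nu-1}e^{As+B/s}\,ds=(A/B)^{\nu/2}I_\nu(2\sqrt{AB}),
\]
with $A=2\pi m/N$ and $B=2\pi(n+\beta)/c^2$. This gives the stated terms, summed over all $\mu$ and all $x$ of denominator at most $Q$. The $O(n)$ terms with $\mu<\delta$ are absorbed in the error.
\end{proof}

Put $s=N(n+\beta)$ and define the Kloosterman sum
\[
K(m,s;c)=\sum_{\substack{h,d \bmod Nc\\ hd\equiv1\ (\mathrm{mod}\ c)}}\alpha_\gamma(m)\,e\Bigl(\frac{sd-mh}{Nc}\Bigr),
\]
where $\gamma=\mat hbcd$ and $b=(hd-1)/c$. Each $x\in\Q/\Z$ of denominator $c$ occurs $N^2$ times here. Therefore
\begin{equation}\label{BK}
B_\mu(n)=N^{-2}\sum c^{-k}K(m,s;c),
\end{equation}
summed over the pairs with $m$ polar and $\mu=m/(Nc^2)$. In such a pair, $\mu\in U$ if and only if $c\in U$. For $c\in U$, Lemma \ref{lem-alpha}(a) shows that $K(m,s;c)$ makes sense for every $s\in\Z_N$.

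\begin{lem}\label{lem-K}
Let $\mu\in U$, and regard $B_\mu$ as a function $B_\mu[s]$ of $s\in\Z_N$ by means of \eqref{BK}.
\begin{itemize}
\item[(a)] If $u\in1+N\Z_N$, then $B_\mu[u^2s]=\sigma_uB_\mu[s]$.
\item[(b)] There is a $\tau$, independent of $\mu$, such that for each prime $\ell\mid N$ the value $B_\mu[s]$ does not depend on the component $s_\ell$ as long as $s_\ell\in\ell^{2\tau}\Z_\ell$.
\item[(c)] If $k\in\Z$, $\xi\in\widehat\Z$ and $\ell\nmid N$ is prime, then
\[
B_{\mu/\ell^2}(\xi)=\omega\,\ell^{-k}S\,\sigma_\ell^{-1}B_\mu(\xi).
\]
Here $\omega$ is the sign in Lemma \ref{lem-alpha}(b), and $S\ne0$ depends only on $N,\ell,\mu,\beta$ and $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c\in U$ and $u\in1+N\Z_N$. The substitution
\begin{equation}\label{subst}
(h,d)\mapsto(uh,u^{-1}d)
\end{equation}
preserves $hd$ modulo $Nc$. So it preserves $\gamma$ modulo $N$, and hence $\alpha_\gamma(m)$.

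(a) The automorphism $\sigma_u$ fixes $\alpha_\gamma(m)$ and $c^{-k}$, both of which lie in $\Q(e(1/N))$. Applying $\sigma_u$ and then \eqref{subst} turns $K(m,s;c)$ into $K(m,u^2s;c)$.

(b) Choose $\tau$ so that, for each prime $\ell\mid N$, the power $\ell^\tau$ divides neither $N$ nor any polar $m$. If $\ell^\tau\nmid c$, then $K(m,s;c)$ depends on $s_\ell$ only modulo $\ell^{2\tau}$. If $\ell^\tau\mid c$, use \eqref{subst} with $u=1+jNc/\ell^\tau$. This leaves $sd$ unchanged modulo $Nc$, and multiplies the summand by $e(-jmh/\ell^\tau)$. Since $\ell\nmid h$, averaging over $j$ modulo $\ell^\tau$ gives $K(m,s;c)=0$.

(c) The pairs in \eqref{BK} for $\mu/\ell^2$ are the $(m,\ell c)$, where $(m,c)$ is a pair for $\mu$. The Chinese remainder theorem and Lemma \ref{lem-alpha}(b) give $K(m,s;\ell c)=\omega S\,\sigma_\ell^{-1}K(m,s;c)$, where
\[
S=\sum_{hd\equiv1\ (\mathrm{mod}\ \ell)}e\Bigl(\frac{sd-(\mu/N)h}{\ell}\Bigr)
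\]
and $\mu/N=m/(Nc)^2$ is read modulo $\ell$. Finally, $S\equiv\ell-1$ modulo the prime ideal $(1-e(1/\ell))$, so $S\ne0$.
\end{proof}

The symmetry in (a) is similar to one used by Radu \cite{Radu} in the study of partition congruences.

\begin{lem}\label{lem-vanish}
Let $\xi\in\widehat\Z$. If $B_\mu(\xi)=0$ for all $\mu\in U$, then there is a residue class $R$ containing $\xi$ such that $a$ vanishes on $R\setminus\{-\beta\}$.
\end{lem}

\begin{proof}
Let $s$ be the image of $N(\xi+\beta)$ in $\Z_N$. Every point close enough to $s$ is obtained by multiplying $s$ by some $u^2$ with $u\in1+N\Z_N$, and then replacing each zero component by an element of $\ell^{2\tau}\Z_\ell$. By Lemma \ref{lem-K}(a) and (b), all $B_\mu$ with $\mu\in U$ vanish on one class $R=n_0+M\Z$ containing $\xi$, with $M\in U$. Consider
\[
f_R(z)=\sum_{n\in R}a(n)e((n+\beta)z)=\frac1M\sum_{j \bmod M}e\Bigl(-\frac{(n_0+\beta)j}M\Bigr)f\Bigl(z+\frac jM\Bigr).
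\]
It has rational coefficients, and the formula for $\varepsilon$ shows that $f_R\eta^{-2k}$ has level $NM^2$. Let $\kappa_R$ be defined by \eqref{kappa} for $f_R$. Then
\[
\sum_{x\in\Z[1/N]/\Z}\kappa_R(x,\mu)e(-(n+\beta)x)=\mathbf 1_R(n)\sum_{x\in\Z[1/N]/\Z}\kappa(x,\mu)e(-(n+\beta)x).
\]
The sum on the right is $B_\mu(n)$ if $\mu\in U$, and is zero otherwise. So the left side vanishes for all $n$. By the uniqueness of finite Fourier series, $f_R$ has no pole at any cusp in $\Z[1/N]$.

Any rational number can be written as $-d/(\ell c)$ in lowest terms, with $c\in U$ and $\ell$ prime to $N$. By Lemma \ref{lem-alpha}(b), applied to $f_R$, there is a pole at this cusp only if there is one at $-d/c$. Hence $f_R$ is holomorphic at every cusp. Its weight is at most zero, so it is constant.
\end{proof}

We now consider several sequences $a_j$ at once. We use a common $N$, and write $k_j$, $\nu_j$ and $B_{j,\mu}$ for their data. For $\xi\in\widehat\Z$, form the vector of functions of $t$
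\begin{equation}\label{vector}
\mathbf v_j=\bigl(\mu^{\nu_j/2}B_{j,\mu}(\xi)\,\Phi_{\nu_j}(\lambda_\mu,t)\bigr)_{\mu>0}.
\end{equation}

\begin{lem}\label{lem-lin}
Let $a_1,\dots,a_r$ have integral weights at most zero and a common offset $\beta$. Suppose that no nontrivial rational combination of sequences of equal weight among them vanishes on $R\setminus\{-\beta\}$ for a class $R$ containing $\xi$. Then $\mathbf v_1,\dots,\mathbf v_r$ are linearly independent over $\C(t)$.
\end{lem}

\begin{proof}
Suppose that $\sum P_j(t)\mathbf v_j=0$ for polynomials $P_j$, not all zero. Choose $t_0>0$ such that the numbers $z_j=P_j(t_0)$ are not all zero.

Fix $\mu\in U$ and one of the automorphisms $\sigma=\sigma_u$. By Dirichlet's theorem, there are infinitely many primes $\ell$ in one class modulo $4$ such that $\sigma_\ell^{-1}$ agrees with $\sigma$ on the numbers $B_{j,\mu}(\xi)$. Take the component $\mu/\ell^2$ of the relation and apply Lemma \ref{lem-K}(c). Since $k_j+\nu_j=1$, we may cancel the common factor $S/\ell$. This leaves
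\[
\sum_\nu\pm\Bigl(\sum_{j:\,\nu_j=\nu}z_j\,\sigma B_{j,\mu}(\xi)\Bigr)\Bigl(\frac\mu{t_0}\Bigr)^{\nu/2}I_\nu\Bigl(\frac{\lambda_\mu\sqrt{t_0}}\ell\Bigr)=0,
\]
with signs independent of $\ell$. As $y\to0$ we have $I_\nu(y)\sim(y/2)^\nu/\nu!$. Letting $\ell\to\infty$, we see that every inner sum is zero.

Hence for some $\nu$ the vectors $(\sigma B_{j,\mu}(\xi))_{j:\,\nu_j=\nu}$, taken over all $\sigma$ and all $\mu\in U$, span a proper subspace. This subspace is Galois stable, so it is defined over $\Q$, and a nonzero rational vector annihilates it. The corresponding combination of the $a_j$ has $B_\mu(\xi)=0$ for all $\mu\in U$. By Lemma \ref{lem-vanish}, this contradicts the hypothesis.
\end{proof}

\section{Proofs of Theorem \ref{thm-q} and Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-q}]
The estimate of Dong and Ji \cite[Theorem 1.2]{DJ} gives
\[
q(n)=\frac\pi{2\sqrt6}\,\Phi_1\Bigl(\frac\pi{\sqrt3},\,n+\frac1{24}\Bigr)+O\bigl(e^{\pi\sqrt{n/27}}\bigr).
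\]
So $q(u_in+v_i)$ is regular, and its expansion is a nonzero multiple of $\widehat\Phi_1(\lambda_i,n+\beta_i)$, where $\lambda_i=\pi\sqrt{u_i/3}$ and $\beta_i=(v_i+\frac1{24})/u_i$. The pairs $(\lambda_i,\beta_i)$ are distinct, so Lemmas \ref{lem-indep} and \ref{lem-transfer} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Properties (i) and (ii) pass to subclasses, and $\widehat\Z$ is compact. So it is enough to find, for each $\xi\in\widehat\Z$, a class $R$ containing $\xi$ on which they hold.

Group the sequences by weight and offset $\beta$. In each group, consider the rational combinations that vanish, apart from $n=-\beta$, on some class containing $\xi$. They form a finite-dimensional space, so they all vanish on one such class $R$. In each group choose a subset that is a basis modulo these relations, and let $J$ be the union of the subsets. Then (i) holds.

For each offset $\beta$, the vectors $\mathbf v_j$ with $j\in J$, $\beta_j=\beta$ and $k_j\in\Z$ are linearly independent over $\C(t)$, by Lemma \ref{lem-lin}. If $j\in J$ and $k_j\notin\Z$, then $\mathbf v_j\ne0$ by Lemma \ref{lem-vanish}. For small enough $\delta$, these statements remain true when only the components with $\mu\ge\delta$ are kept. Shrink $R$ so that $B_{j,\mu}(n)=B_{j,\mu}(\xi)$ for $n\in R$ and $\mu\ge\delta$.

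Fix $\beta$ and consider the sequences of integral weight. Write each component of $\mathbf v_j$ in terms of $\Phi_0(\lambda_\mu,t)$ and $\Phi_1(\lambda_\mu,t)$. Order the columns by decreasing $\mu$, and bring the truncated vectors to row echelon form over $\C(t)$. No row becomes zero. Apply the same invertible transformation, with $t=n+\beta$, to the sequences $a_j$. By Lemma \ref{lem-rad}, we obtain functions
\[
w_j(n)=r_j(n)\,\Phi_0(\lambda_j,n+\beta)+r_j^*(n)\,\Phi_1(\lambda_j,n+\beta)+O(e^{\lambda_j'\sqrt n})\qquad(n\in R),
\]
with $\lambda'_j<\lambda_j$ and $r_j,r_j^*\in\C(n)$. The pairs $(r_j,r_j^*)$ belonging to the same value of $\lambda_j$ are linearly independent over $\C(n)$.

If $j\in J$ and $k_j\notin\Z$, put $w_j=a_j$. By Lemma \ref{lem-rad}, its expansion on $R$ is a nonzero algebraic function times $e^{\lambda_j\sqrt{n+\beta_j}}$ for some $\lambda_j>0$. These offsets $\beta_j$ are distinct.

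Lemma \ref{lem-indep} now shows that all the $w_j$ are regular on $R$ and have algebraically independent expansions. A nonzero polynomial in $n$ and the $a_j$ with $j\in J$ is a nonzero polynomial in the $w_j$ over $\C(n)$. Thus (ii) follows from Lemma \ref{lem-transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-one}]
By Lemmas \ref{lem-rad} and \ref{lem-vanish} and compactness, there is an $M$ such that on each class modulo $M$ one of two things happens. Either $a(n)=0$ for $n\ne-\beta$, or $a$ is regular and its expansion is a multiple of some $\widehat\Phi_\nu(\lambda,n+\beta)$. The shifts $a(n+j)$ have distinct offsets. On a given class, set equal to zero the variables of $P$ that correspond to vanishing shifts. If the resulting polynomial is zero, the sign is eventually $0$. Otherwise apply Lemmas \ref{lem-indep} and \ref{lem-transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-inv}]
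For $q$ this is contained in Theorem \ref{thm-q}. Put $x=\pi\sqrt{24n-1}/6$. Rademacher's formula and the theorem of Dawsey and Masri \cite{DM} give
\[
p(n)=\frac{2\sqrt3}{24n-1}\Bigl(1-\frac1x\Bigr)e^x+O(e^{x/2}),\qquad
\mathrm{spt}(n)=\frac{\sqrt3\,e^x}{\pi\sqrt{24n-1}}+O(n^3e^{x/2}).
\]
Hence Lemmas \ref{lem-indep} and \ref{lem-transfer} apply to the shifts of either function.
\end{proof}

The same argument proves the last sentence of Theorem \ref{thm-p}.

\section{Proof of Theorem \ref{thm-p}}

When offsets coincide, the main terms of the $p(u_in+v_i)$ can be algebraically dependent. For example, keep $x=\pi\sqrt{24n-1}/6$ and put
\[
V_1=\frac{24n-1}{2\sqrt3}\,p(n),\qquad V_5=\frac{25(24n-1)}{2\sqrt3}\,p(25n-1),
\]
\[
F_\pm=\Bigl(1\pm\frac1{5x}\Bigr)V_1^5-\Bigl(1\pm\frac1x\Bigr)^5V_5 .
\]
The main terms cancel in $F_-$. The second term of Rademacher's series gives $F_-\sim5(-1)^ne^{9x/2}/\sqrt2$, while $F_+\sim-48e^{5x}/(5x)$. So $x^{10}F_+F_-$ is a real polynomial in $n$, $p(n)$ and $p(25n-1)$ whose sign eventually alternates. We must show that such cancellation always comes to an end.

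Put $\lambda_0=\pi\sqrt{2/3}$, $\beta_i=(v_i-\frac1{24})/u_i$ and
\[
\psi(\lambda,t)=\frac1t\Bigl(1-\frac1{\lambda\sqrt t}\Bigr)e^{\lambda\sqrt t}.
\]
Rademacher's series \cite{Rad} gives, for every $\epsilon>0$,
\begin{equation}\label{pseries}
p(u_in+v_i)=\sum_{\lambda\ge\epsilon}b_{i,\lambda}(n)\,\psi(\lambda,n+\beta_i)+O(e^{\epsilon\sqrt n}).
\end{equation}
Here $b_{i,\lambda}(n)=A_c(u_in+v_i)/(4u_i\sqrt{3c})$ if $\lambda=\lambda_0\sqrt{u_i}/c$ for a positive integer $c$, where $A_c$ is the usual exponential sum of period $c$. Otherwise $b_{i,\lambda}(n)=0$. Let $\Lambda$ be the set of all the numbers $\lambda_0\sqrt{u_i}/c$. Lehmer \cite{Lehmer} showed that for $j\ge1$ one has $|A_{2^j}(n)|=2^{j/2}|\sin(\pi m/2^{j+1})|$, with $m$ an odd integer depending on $j$ and $n$. Thus
\begin{equation}\label{lehmer}
A_{2^j}(n)\ne0\qquad\text{for all $j\ge1$ and all $n$.}
\end{equation}

Let $\K$ be the field of Laurent series in $n^{-1/2}$ that converge for large $n$. We work in the field of Hahn series $\sum_{\lambda\in\R}c_\lambda Y^\lambda$ over $\K$, in which every nonempty subset of the support has a greatest element. The greatest exponent of a series is its degree, and $\deg0=-\infty$. The symbol $Y$ stands for $e^{\sqrt n}$. Fix $\xi\in\widehat\Z$ and define a vector of $r$ Hahn series by
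\[
\mathbf y=\sum_{\lambda\in\Lambda}\mathbf y_\lambda Y^\lambda,\qquad
\mathbf y_\lambda=\bigl(b_{i,\lambda}(\xi)\,\psi(\lambda,n+\beta_i)\,e^{-\lambda\sqrt n}\bigr)_{1\le i\le r}\in\K^r .
\]

\begin{lem}\label{lem-span}
For every nonzero $\mathbf z\in\K^r$, we have $\mathbf z\cdot\mathbf y_\lambda\ne0$ for infinitely many $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
For $1\le h\le r$ choose $\lambda_h=\lambda_0\sqrt{u_h}/2^{j_h}$ so that $\lambda_{h+1}<\lambda_h/2$, with $\lambda_1$ as small as we please. Then the $\lambda_h$ have distinct subset sums. It suffices to prove that
\[
\det\bigl(b_{i,\lambda_h}(\xi)\,\psi(\lambda_h,n+\beta_i)\bigr)_{i,h}\ne0 .
\]
The term of a permutation $\rho$ is an algebraic function times $\exp(\sum_i\lambda_{\rho(i)}\sqrt{n+\beta_i})$. The term of the identity is nonzero by \eqref{lehmer}. By (E), it can cancel only against terms with the same exponential. As the subset sums are distinct, these are the terms with $\beta_{\rho(i)}=\beta_i$ for all $i$.

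Suppose that $\beta_h=\beta_i$ and $b_{i,\lambda_h}(\xi)\ne0$. Then $u_i/u_h=(24v_i-1)/(24v_h-1)$ is a ratio of odd integers, and $2^{j_h}\sqrt{u_i/u_h}$ is an integer. Hence $\sqrt{u_i/u_h}$ is an integer, and $u_i\ge u_h$. Different indices with the same offset have different $u_i$. So among the permutations that preserve offsets, only the identity gives a nonzero term.
\end{proof}

The next proof adapts the classical use of characters to show that a series with unbounded denominators in its exponents is transcendental.

\begin{lem}\label{lem-kummer}
Let $P\in\K[X_1,\dots,X_r]$ be nonconstant. Then
\[
\deg P(\mathbf y)>\deg(\partial^{\mathbf k}P)(\mathbf y)
\]
for every multi-index $\mathbf k\ne0$. In particular $P(\mathbf y)\ne0$.
\end{lem}

\begin{proof}
We use induction on the total degree $D$ of $P$. Each first derivative of $P$ is either constant or covered by the induction hypothesis. Hence $w=\max_i\deg(\partial_iP)(\mathbf y)$ is finite, and there are $\theta>0$ and a nonzero $\mathbf z\in\K^r$ such that
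\[
\deg\bigl(\nabla P(\mathbf y)-\mathbf zY^w\bigr)\le w-\theta,\qquad
\deg(\partial^{\mathbf k}P)(\mathbf y)\le w-\theta\quad(|\mathbf k|\ge2).
\]
It remains to prove that $\deg P(\mathbf y)>w$.

Take $0<\epsilon<\theta/D$, and let $\Gamma$ be the additive group generated by the finitely many $\lambda\in\Lambda$ with $\lambda\ge\epsilon$. It meets each line $\Q\lambda_0\sqrt{u_i}$ in a cyclic group, so $\Gamma\cap\Lambda$ is finite. By Lemma \ref{lem-span} there is a $\lambda^*\in\Lambda\setminus\Gamma$ with $\mathbf z\cdot\mathbf y_{\lambda^*}\ne0$. Since $\C^\times$ is divisible, there is a homomorphism $\chi:\R\to\C^\times$ that is trivial on $\Gamma$ and has $\chi(\lambda^*)\ne1$. The rule $Y^\lambda\mapsto\chi(\lambda)Y^\lambda$ defines a $\K$-automorphism $\sigma$ of the Hahn field that preserves degrees.

Put $\mathbf h=\sigma\mathbf y-\mathbf y$. Then $\deg\mathbf h<\epsilon$ and $\deg(\mathbf z\cdot\mathbf h)\ge\lambda^*>0$. Taylor's formula gives
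\[
\sigma P(\mathbf y)-P(\mathbf y)=P(\mathbf y+\mathbf h)-P(\mathbf y)=Y^w\,\mathbf z\cdot\mathbf h+W,
\]
where $\deg W\le w-\theta+D\epsilon<w$. So the left side has degree greater than $w$, and therefore so does $P(\mathbf y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p}]
Set $X_0=n$ and regard $P$ as a polynomial over $\K$. Suppose that it is nonconstant. Let $L=\deg P(\mathbf y)$. By Lemma \ref{lem-kummer} there is a $\theta>0$ such that $\deg(\partial^{\mathbf k}P)(\mathbf y)\le L-\theta$ for all $\mathbf k\ne0$. Take $0<\epsilon<\theta/D$, and let $\mathbf T$ be the finite sum of the terms of $\mathbf y$ with $\lambda\ge\epsilon$. Taylor's formula shows that $P(\mathbf T)$ has the same leading term $c(n)Y^L$ as $P(\mathbf y)$, and that
\begin{equation}\label{cert}
\deg P(\mathbf T)>\deg(\partial^{\mathbf k}P)(\mathbf T)+|\mathbf k|\epsilon\qquad(\mathbf k\ne0).
\end{equation}
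Choose a class containing $\xi$ on which the $b_{i,\lambda}$ with $\lambda\ge\epsilon$ are constant, and put $Y=e^{\sqrt n}$. On this class, \eqref{pseries} reads $p(u_in+v_i)=T_i(n)+O(e^{\epsilon\sqrt n})$. By \eqref{cert} and Taylor's formula once more,
\[
P\bigl(n,p(u_1n+v_1),\dots,p(u_rn+v_r)\bigr)=c(n)e^{L\sqrt n}+O(e^{L'\sqrt n})
\]
for some $L'<L$. Thus the left side is regular on a class containing $\xi$, and its order is that of the leading term of $P(\mathbf y)$. This conclusion is trivial if $P$ involves only $X_0$.

The polynomials of degree at most $D$ form a finite-dimensional space, on which $P\mapsto P(\mathbf y)$ is injective. Choose a basis whose images have distinct orders, and a class containing $\xi$ that works for every member of the basis. A nontrivial combination of regular functions with distinct orders is regular. So this class works for all nonzero $P$ of degree at most $D$. The compactness of $\widehat\Z$ now gives $M$.
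\end{proof}

\section{Proofs of Theorem \ref{thm-unif} and Theorem \ref{thm-alg}}

Let $\mathbb F=\overline\Q(\pi)$. All the rates above lie in $\pi\overline\Q$, and the numbers $B_\mu(n)$ and $A_c(n)$ are algebraic. It follows from \eqref{recur} and \eqref{bessel} that, if $P$ has coefficients in $\mathbb F$, then the expansions found in Sections 4 and 5 have coefficients in $\mathbb F$.

\begin{proof}[Proof of Theorem \ref{thm-unif}]
Take $M$ from Theorem \ref{thm-main} or Theorem \ref{thm-p}, and fix a class $R$. Omit from $R$ the finitely many points $-\beta_i$. The functions $F$ on $R$ form a real vector space $\mathcal V$ of finite dimension $s$, and every nonzero element of $\mathcal V$ is regular. Start from a basis of monomials, and cancel leading terms whenever two orders agree. This process ends, because functions of distinct orders are linearly independent. It gives a basis $w_1,\dots,w_s$, consisting of combinations of monomials over $\mathbb F\cap\R$, with
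\begin{equation}\label{scale}
w_{i+1}(n)/w_i(n)=O(n^{-1/4}).
\end{equation}

(i) We use a discrete form of Rolle's theorem. Let $\mathcal V$ be any real space of dimension $s$ whose nonzero elements are regular on $R$. We claim that there is an $n_0$ such that no nonzero $w\in\mathcal V$ satisfies $(-1)^iw(n_i)\ge0$ at points $n_0\le n_1<\dots<n_{s+1}$ of $R$.

This is clear for $s=1$. For $s>1$, take a basis as in \eqref{scale}, with $w_1$ eventually positive, and put $\Delta h(n)=h(n+M)-h(n)$. If $h$ is regular and its order is not $1$, then $\Delta h$ is regular. Hence the functions $\Delta(w/w_1)$ form a space of dimension $s-1$ of the same kind. Suppose that $w$ alternates as above, with $n_0$ large. Then $w$ is not a multiple of $w_1$, and there are points $n_i\le n_i'<n_{i+1}$ of $R$ at which $(-1)^{i+1}\Delta(w/w_1)(n_i')\ge0$. This contradicts the induction hypothesis.

The claim bounds the numbers of zeros and of sign changes beyond $n_0$ by $s$, and $n_0$ does not depend on $P$.

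(ii) Write $F=\sum c_iw_i$. Each $c_i$ is a fixed linear form over $\mathbb F$ in the coefficients of $P$, so $c_i=O(H)$. Mahler \cite{Mahler} proved that a nonzero integer polynomial of bounded degree and of height at most $H\ge2$ has absolute value at least $H^{-O(1)}$ at $\pi$. Clearing denominators and taking norms, we get $|c_i|\ge H^{-O(1)}$ whenever $c_i\ne0$. By \eqref{scale}, the first nonzero term $c_iw_i$ dominates the sum once $n\ge H^C$, for a suitable $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
The transformation law of $\eta$ makes the expansions \eqref{cusp} computable for every sequence in question. So the numbers $B_{j,\mu}(n)$ and the constants in Lemma \ref{lem-rad} and in \eqref{pseries} are computable. By the valence formula, the linear relations on a given residue class can be found from a computable number of coefficients. Equality and signs in $\mathbb F\cap\R$ are decidable, because $\pi$ is transcendental.

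In the setting of Theorem \ref{thm-main}, enumerate the triples $(R,J,\delta)$. Retain a triple if it passes three tests:
\begin{itemize}
\item the set $J$ satisfies Theorem \ref{thm-main}(i) on $R$;
\item the $B_{j,\mu}$ with $\mu\ge\delta$ are constant on $R$;
\item the vectors \eqref{vector}, truncated to $\mu\ge\delta$, have the independence and nonvanishing properties used in Section 4.
\end{itemize}
Each test is a finite computation. By the proof of Theorem \ref{thm-main}, after finitely many steps the retained classes cover $\Z$.

On each retained class, substitute the linear relations into $P$. If the result is zero, then $F$ vanishes on the class, except possibly at the points $-\beta_i$. Otherwise carry out the elimination of Section 4, and compute the series $P_0(\widehat w)$ of Lemma \ref{lem-transfer} term by term. By Lemma \ref{lem-indep}, a nonzero term is reached. The explicit remainder bounds for \eqref{bessel} in \cite[Chapter 7]{Olver}, together with Lemma \ref{lem-rad}, give an $n_0$ beyond which this term determines the sign of $F(n)$.

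In the setting of Theorem \ref{thm-p}, we may assume that $P$ involves one of $X_1,\dots,X_r$. Enumerate the pairs $(R,\epsilon)$ with $\epsilon$ rational. Retain those for which the $b_{i,\lambda}$ with $\lambda\ge\epsilon$ are constant on $R$ and \eqref{cert} holds. The degrees in \eqref{cert} are computable. Indeed, each coefficient is a finite sum of explicit algebraic functions times exponentials of algebraic functions, and (E) decides whether it is zero. By Section 5, after finitely many steps the retained classes cover $\Z$. On each of them, the leading term of $P(\mathbf T)$ and \eqref{pseries} give the eventual sign and an $n_0$.

In both settings, the algorithm finishes by evaluating $F(n)$ at the finitely many remaining $n$.
\end{proof}

\section{Concluding Remarks}

The restriction to weights at most zero cannot be relaxed. The $\eta$-quotient $\eta(2z)^5/(\eta(z)^2\eta(4z)^2)$ has weight $\frac12$, and its coefficients are positive exactly at the squares. They also satisfy the nonlinear relation $a(n)^2=2a(n)$ for $n\ge1$.

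Theorem \ref{thm-main} does not cover several sequences of non-integral weight with the same offset, and we have treated that situation only for $p(n)$. In general, the sum $S$ in Lemma \ref{lem-K}(c) becomes a Sali\'e sum. Whether it vanishes depends on the splitting of $\ell$ in a quadratic field that varies with $n$, so the proof of Lemma \ref{lem-lin} does not apply.

In Theorems \ref{thm-q}, \ref{thm-p} and \ref{thm-main} one may replace the first argument $n$ by $\sqrt n$, with the same proofs. Theorem \ref{thm-alg} then extends to coefficients in $\mathbb F\cap\R$, which covers companion inequalities such as those in \cite{MZZ}. We make no claim about the efficiency of the algorithm. It reduces the third conjecture of Dong and Ji \cite[Conjecture 6.1]{DJ} to a finite computation, which we have not carried out.

All our results concern one variable $n$. With two independent variables, even the equation $q(m)=2q(n)$ is beyond our method. We expect the following to be true.

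\begin{con}
Let $P\in\Z[X,Y]$ be irreducible, involve both variables, and not be a multiple of $X-Y$. Then each of the equations $P(q(m),q(n))=0$ and $P(p(m),p(n))=0$ has only finitely many solutions in positive integers.
\end{con}

\end{document}
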